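\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}
\usepackage{a4wide}

\title{Closed normal surfaces and the logarithmic limit set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\C{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\SL{SL_2(\C)}
\def\PSL{PSL_2(\C)}
\def\Ei{\mathfrak{E}}
\def\BC{\mathfrak{BC}}
\def\N{\mathfrak{N}}
\def\tri{\mathcal{T}}
\def\l{\mathcal{L}}
\def\m{\mathcal{M}}

\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\cone}{cone}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\begin{abstract}
In an ideal triangulation of a 3--manifold with torus boundary components,
the spun--normal surfaces with given boundary form a polyhedral complex.
We show that every bounded component of this complex contains an ideal point
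of the deformation variety, so that the boundary curves are strongly detected
by the $\SL$--character variety. A component is unbounded precisely when a
closed normal surface other than a union of vertex links can be added to one
of its points. No transversality is required, and the tetrahedra need not all
degenerate.
\end{abstract}

\maketitle


\section*{Introduction}

Let $M$ be a compact, connected, orientable, irreducible 3--manifold whose
boundary consists of $h \ge 1$ tori. Tillmann \cite{ti}, extending
\cite{ccgls}, maps the logarithmic limit set $\Ei_\infty(M)$ of the eigenvalue
variety into the boundary curve space $\BC(M)$. Curves in the image are
\emph{strongly detected}. Chesebro and Tillmann \cite{ct} found hyperbolic
knots for which this map is not onto, so one would like to recognise its image
without solving polynomial equations.

An ideal triangulation supplies candidates, since each ideal point of its
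deformation variety determines a spun--normal surface \cite{yo, ti2}. The
difficulty lies in the converse. For one cusp, Kabaya \cite{ka} constructs
ideal points when all tetrahedra degenerate and certain determinants are
non--zero and of equal sign. Dunfield and Garoufalidis \cite{dg} prove that a
vertex surface with non--empty boundary is essential if it has a
quadrilateral in every tetrahedron. Segerman \cite{se} allows non--degenerate
tetrahedra for punctured torus bundles, where he solves the limiting equations
explicitly.

The criterion given here applies to every triangulation and refers only to
normal surface theory. For one cusp it reads as follows.

\begin{thm*}
Let $h=1$, and let $K$ be a connected component of the projective admissible
solution space of an ideal triangulation of $M$. If $K$ contains no closed
surface, then all surfaces in $K$ have the same boundary slope, and this slope
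is strongly detected.
\end{thm*}

The component may have any dimension, its surfaces may have no quadrilaterals
in many of the tetrahedra, and they are not assumed to be incompressible.
Theorem \ref{main} treats any number of cusps and realises every obstruction
class in $H^2(M;\Z_2)$. Theorem \ref{filling} is a version for Dehn fillings.

This is a partial result on the detection problem. It does not answer the
question in \cite{ct} whether a small knot can have an undetected strict
boundary slope, because our hypothesis concerns closed \emph{normal} surfaces
and not closed \emph{essential} ones.

The first section contains a lifting lemma for logarithmic limit sets. In the
second, we construct from a triangulation the variety to which it is applied.
The detection theorems are proved in the third.


\section{Bounded fibres of the logarithmic limit set}


\subsection{The cone at infinity}
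\label{cone}

Write $\C^* = \C - \{0\}$ and $\Log x = (\log|x_1|, \ldots, \log|x_m|)$. Let
$V$ be a closed subvariety of $(\C^*)^m$. Its logarithmic limit set $V_\infty$
consists of the limits of $\Log x_j / \|\Log x_j\|$, taken over sequences
$x_j \in V$ with $\|\Log x_j\| \to \infty$. Put
\begin{equation*}
  \cone(V) = \{0\} \cup \{ t\xi \mid t > 0,\ \xi \in V_\infty \}.
\end{equation*}
Two properties follow from the definition.
\begin{enumerate}
\item If $x_j \in V$, $R_j \to \infty$ and $R_j^{-1} \Log x_j \to u$, then
$u \in \cone(V)$.
\item Every non--zero $u \in \cone(V)$ is such a limit.
\end{enumerate}
By Bergman \cite{be} and Bieri and Groves \cite{bg}, $\cone(V)$ is a finite
union of rational convex polyhedral cones.


\subsection{Lifting lemma}

The next lemma is an archimedean counterpart of the lifting theorems for
tropical intersections of Osserman and Payne \cite{op} and Osserman and
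Rabinoff \cite{or}. The idea of treating a whole connected component of a
non--transverse intersection at once is taken from \cite{or}. We give a direct
proof, in which no intersection multiplicity has to be computed.

\begin{lem}\label{lifting}
Let $V$ be a closed subvariety of $(\C^*)^m$ of pure dimension $n$. Let
$\Phi : (\C^*)^m \to (\C^*)^n$ be given by monomials, and let $\varphi$ be the
linear map with $\Log \circ\, \Phi = \varphi \circ \Log$. Suppose that
$b \in \RR^n - \{0\}$, and that $C$ is a bounded connected component of
$\cone(V) \cap \varphi^{-1}(b)$.

Then for each $\theta \in (S^1)^n$ there are $R_j \to \infty$ and $x_j \in V$
such that
\begin{equation*}
  \Phi(x_j) = (\theta_1 e^{R_j b_1}, \ldots, \theta_n e^{R_j b_n})
\end{equation*}
and $R_j^{-1} \Log x_j$ converges to a point of $C$. Moreover, each $x_j$ is
isolated in its fibre of $\Phi|_V$.
\end{lem}

\begin{proof}
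The set $F = \cone(V) \cap \varphi^{-1}(b)$ is a finite union of closed convex
polyhedra. Hence $C$ is compact, and there is a bounded open set $U \supset C$
with $\overline{U} \cap F = C$. The compact set $\cone(V) \cap \partial U$ is
disjoint from $\varphi^{-1}(b)$. Choose $\delta > 0$ such that
$\|\varphi(u) - b\| > \delta$ for all $u$ in it.

For all sufficiently large $R$, no $x \in V$ satisfies both
\begin{equation}\label{frontier}
  R^{-1} \Log x \in \partial U
  \quad\text{and}\quad
  \| \varphi(R^{-1} \Log x) - b \| \le \delta .
\end{equation}
Otherwise a limit of such points $R^{-1} \Log x$ would lie in
$\cone(V) \cap \partial U$, by property (1), and would contradict the choice
of $\delta$. For these $R$, put
\begin{align*}
  D_R &= \{ y \in (\C^*)^n \mid \| R^{-1} \Log y - b \| < \delta \},\\
  W_R &= \{ x \in V \mid R^{-1} \Log x \in U,\ \Phi(x) \in D_R \}.
\end{align*}
Then $D_R$ is a connected complex manifold of dimension $n$, and $W_R$ is open
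in $V$.

The map $\Phi : W_R \to D_R$ is proper. Indeed, since (\ref{frontier}) has no
solution, the preimage of a compact set $Q \subset D_R$ equals
\begin{equation*}
  \{ x \in V \mid R^{-1} \Log x \in \overline{U},\ \Phi(x) \in Q \},
\end{equation*}
and this is compact because $\Log$ is proper and $V$ is closed. The fibres are
therefore compact analytic subsets of $\C^m$, and so are finite. By Remmert's
proper mapping theorem \cite{gr}, the image is a closed analytic subset of
$D_R$, of the same dimension as $W_R$. Thus $\Phi(W_R) = D_R$ whenever $W_R$
is non--empty.

Choose $u \in C$. Since $b \ne 0$, we have $u \ne 0$, and property (2) gives
$x'_j \in V$ and $R_j \to \infty$ with $R_j^{-1} \Log x'_j \to u$. For large
$j$ we have $x'_j \in W_{R_j}$, so there is $x_j \in W_{R_j}$ with the
required image. After passing to a subsequence, $R_j^{-1} \Log x_j$ converges,
and its limit lies in $\overline{U} \cap F = C$.
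\end{proof}


\subsection*{Remark}

Boundedness cannot be omitted. Let $V = \{ x + y = 1 \}$ in the torus with
coordinates $(x,y,t)$, let $\Phi = (x,t)$, and let $b = (0,1)$. Then $F$ is a
ray, and $V$ has no point with $x = 1$.


\section{Ideal triangulations}


\subsection{Shapes}

Let $\tri$ be an ideal triangulation of the interior of $M$ with $n$
tetrahedra. Since $\chi(M) = 0$, it has $n$ edges. Orient $M$. The three pairs
of opposite edges of a tetrahedron carry the shape parameters
\begin{equation*}
  z, \qquad z' = \frac{1}{1-z}, \qquad z'' = 1 - \frac{1}{z}.
\end{equation*}
Let $V \subset (\C^*)^{3n}$ be the set of all assignments of shapes, with no
gluing equations imposed. It is a closed subvariety isomorphic to
$(\C - \{0,1\})^n$.

As $zz'z'' = -1$, the set $\Log V$ lies in $J = P^n$, where $P \subset \RR^3$
is the plane of vectors with coordinate sum zero. Let $Y \subset P$ be the
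union of the three rays spanned by
\begin{equation}\label{rays}
  (0,1,-1), \qquad (-1,0,1), \qquad (1,-1,0).
\end{equation}
They correspond to $z \to 1$, $z' \to 1$ and $z'' \to 1$. For one tetrahedron,
the image of $\Log$ is at finite Hausdorff distance from $Y$. Hence
$\cone(V) = Y^n$. A \emph{cell} of $Y^n$ is a product of one ray from each
factor.

The shapes give a similarity structure on each boundary torus $T_i$, punctured
at the ends of the edges. For an oriented closed curve $\gamma$ in the
punctured torus, let $H_\gamma$ be the derivative of its holonomy. Up to sign,
this is a monomial in the shape parameters. For a suitably oriented small loop
about an end of the edge $e$, it is the product $g_e$ of the parameters around
$e$. The \emph{deformation variety} is the subvariety of $V$ on which all $g_e$
equal $1$.

On each punctured torus fix curves $\m_i, \l_i$ representing a positively
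oriented basis of $H_1(T_i)$. Define linear forms $\varepsilon_e$ and
$\nu_\gamma$ on $J$ by
\begin{equation*}
  \log|g_e| = 2\,\varepsilon_e \circ \Log,
  \qquad
  \log|H_\gamma| = 2\,\nu_\gamma \circ \Log
  \quad (\gamma = \m_i, \l_i),
\end{equation*}
and extend $\gamma \mapsto \nu_\gamma$ linearly to $H_1(T_i)$. Put
\begin{equation*}
  \partial = (\nu_{\m_1}, \nu_{\l_1}, \ldots, \nu_{\m_h}, \nu_{\l_h}),
  \qquad
  \N = \{ u \in Y^n \mid \varepsilon_e(u) = 0 \text{ for all } e \}.
\end{equation*}


\subsection{Spun--normal surfaces}

We recall the dictionary of \cite{ti2}; see also \cite{dg}. To each ray in
(\ref{rays}) associate the quadrilateral type disjoint from the edges whose
parameter tends to $1$. A point of $Y^n$ is then a system of non--negative
quadrilateral weights, with at most one non--zero weight in each tetrahedron.
The equations $\varepsilon_e = 0$ are the $Q$--matching equations, so $\N$ is
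the \emph{admissible solution space}. The \emph{projective} admissible
solution space is $(\N - \{0\})/\RR_{>0}$.

A point $u \in \N$ with integral weights determines an embedded spun--normal
surface, up to vertex linking tori. The number $\nu_\gamma(u)$ is a fixed
non--zero multiple of the intersection number of $\gamma$ with the boundary
curves, these being oriented by the direction of spinning. In particular, the
surface is closed if and only if $\partial u = 0$.

Two points of $\N$ are \emph{compatible} if they lie in a common cell. A closed
normal surface is \emph{non--trivial} if it contains a quadrilateral.

\begin{lem}\label{bounded}
A connected component $C$ of $\N \cap \partial^{-1}(\xi)$ is unbounded if and
only if some point of $C$ is compatible with a non--trivial closed normal
surface.
\end{lem}

\begin{proof}
If $u \in C$ is compatible with $v \in \N - \{0\}$ and $\partial v = 0$, then
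$u + tv \in C$ for all $t \ge 0$. Conversely, $C$ is a finite union of convex
polyhedra, each contained in a cell. If one of them is unbounded, it contains
a ray. The direction $v$ of this ray lies in the same cell, and satisfies
$\varepsilon_e(v) = 0$ and $\partial v = 0$. These conditions define a rational
cone, so they have a non--zero solution with integral weights.
\end{proof}


\subsection{The symplectic form}

Let $\omega$ be the direct sum of the standard area forms on the factors of
$J = P^n$. We use the symplectic properties of the gluing equations, from
Section 2 of \cite{nz} and Theorem 4.1 of \cite{ne}, in the following form.

\begin{thm}[Neumann--Zagier]\label{nz}
There is a constant $c \ne 0$ such that, if all $\varepsilon_e$ vanish on
$u, v \in J$, then
\begin{equation*}
  \omega(u,v) = c \sum_{i=1}^h
  \big( \nu_{\m_i}(u) \nu_{\l_i}(v) - \nu_{\l_i}(u) \nu_{\m_i}(v) \big).
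\end{equation*}
\end{thm}

The form $\omega$ vanishes on the span of a cell $\sigma$, since $\sigma$
involves only one direction in each plane. Hence $\partial(\sigma \cap \N)$
spans an isotropic subspace of $\RR^{2h}$, which has dimension at most $h$.
This is the normal surface version of Hatcher's argument in \cite{ha}.


\subsection{Lifting the face pairings}
\label{lifts}

The gluing equations are dependent, and their solutions only give
representations into $\PSL$. We deal with both points by passing to a finite
cover of $V$.

Let $a_{ie} \in \{0,1,2\}$ be the number of ends of the edge $e$ at $T_i$, and
define
\begin{equation*}
  G = \Big\{ (s_e) \in (\C^*)^n \ \Big|\ \prod_e s_e = 1, \quad
      \prod_e s_e^{a_{ie}} = 1 \text{ for } i = 1, \ldots, h \Big\}.
\end{equation*}

\begin{lem}\label{torus}
The group $G$ is isomorphic to $(\C^*)^{n-h}$.
\end{lem}

\begin{proof}
Consider the graph whose vertices are the cusps and whose edges are those of
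$\tri$. It is connected, and a face gives a closed walk of length three. Define
$A : \Q^h \to \Q^n$ by $(Ap)_e = p_i + p_{i'}$, where $e$ joins the cusps $i$
and $i'$. The odd walk and connectedness show that $A$ is injective. They also
show that $Ap$ is integral only if all $p_i$ lie in $\Z$, or all lie in
$\frac12 + \Z$. So the lattice $A(\Q^h) \cap \Z^n$ is generated by $A(\Z^h)$
and $(1, \ldots, 1)$. It is a direct summand of $\Z^n$ of rank $h$, and $G$ is
its annihilator.
\end{proof}

For $z \in V$, place each tetrahedron in standard position in $\C P^1$, with
three of its vertices at $0$, $1$ and $\infty$. Each face pairing is then
realised by a unique element of $\PSL$, which depends holomorphically on $z$.
Let $\widetilde V \to V$ be the finite unramified cover whose points record in
addition a lift to $\SL$ of each face pairing. A point of $\widetilde V$ is an
$\SL$--connection on the graph dual to $\tri$. Each vertex of a tetrahedron
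determines a line in $\C^2$, and these lines form a flat line bundle over each
punctured boundary torus.

The holonomy around an edge $e$ preserves the lines of its two endpoints. It is
therefore diagonalisable, with mutually inverse eigenvalues on these lines. Let
$s_e$ be the monodromy of the line bundle along the oriented loop about one end
of $e$. The other end gives the same value, because both the direction of the
loop and the eigenline are exchanged. Let $m_i$ and $l_i$ be the monodromies
along $\m_i$ and $\l_i$. Then
\begin{equation}\label{squares}
  s_e^2 = g_e, \qquad m_i^2 = H_{\m_i}, \qquad l_i^2 = H_{\l_i}.
\end{equation}

The loops about the punctures of $T_i$ sum to zero in homology, so
$\prod_e s_e^{a_{ie}} = 1$. Multiplying over $i$ gives $\prod_e s_e = \pm 1$.
Changing the sign of the lift of one face pairing changes the sign of this
product, since a face has three sides. Hence the locus $\prod_e s_e = 1$ is a
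union of components of $\widetilde V$ which maps onto $V$. Let
\begin{equation*}
  \widehat V \subset (\C^*)^{3n} \times G \times (\C^*)^{2h}
\end{equation*}
be the image of this locus under $(z, s, m_1, l_1, \ldots, m_h, l_h)$.

\begin{lem}\label{Vhat}
The set $\widehat V$ has the following properties.
\begin{enumerate}
\item It is a closed subvariety of pure dimension $n$, and $\cone(\widehat V)$
is the graph over $Y^n$ of the linear map $((\varepsilon_e), \partial)$.
\item A point of $\widehat V$ with $s \in \{\pm 1\}^n$ gives a point of the
deformation variety. The obstruction to lifting its holonomy representation to
$\SL$ is a class $[s] \in H^2(M;\Z_2)$ which depends only on $s$. Every class
equals $[s]$ for some $s \in G \cap \{\pm 1\}^n$.
\item At a point with $s = (1, \ldots, 1)$, we have
$(m_1, l_1, \ldots, m_h, l_h) \in \Ei(M)$.
\end{enumerate}
\end{lem}

\begin{proof}
The equations (\ref{squares}) define a closed subvariety which is a finite
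unramified cover of $V$. The set $\widehat V$ is the image in it of a map of
covering spaces, and so is a union of its components. As $\widehat V$ maps onto
$V$, the same equations show that $\Log \widehat V$ is the graph of
$((\varepsilon_e), \partial)$ over $\Log V$. This proves (1).

The spine of $M$ dual to $\tri$ has one 2--cell for each edge. If
$s_e = \pm 1$, then the holonomy around this cell is $s_e$ times the identity
matrix. So if $s \in \{\pm 1\}^n$, the connection defines a representation into
$\PSL$ whose obstruction cocycle is $s$. Every class in $H^2(M;\Z_2)$ is
represented by some vector of signs. After multiplying by the coboundary of one
1--cell if necessary, the product of the signs is $1$.

It remains to satisfy the relations $\prod_e s_e^{a_{ie}} = 1$. The left hand
side is the value of $[s]$ on $T_i$. Thus (2) holds once $H^2(M;\Z_2)$ is read
as in the convention below. Finally, if all $s_e = 1$, the connection defines
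a representation into $\SL$, and $m_i, l_i$ are the eigenvalues of
$\m_i, \l_i$ on a common eigenline. This proves (3).
\end{proof}

\subsection*{Convention}

Throughout, including in the introduction and in Lemma \ref{Vhat}(2), an
\emph{obstruction class} is a class in $H^2(M;\Z_2)$ which vanishes on every
boundary torus. No other class can arise from the deformation variety, since
the peripheral subgroups fix points of $\C P^1$. If $h = 1$, this is no
restriction, because the boundary torus is null--homologous.


\section{Strongly detected boundary curves}


\subsection{Detection}

Recall from \cite{ti} that a point $\xi \in \Ei_\infty(M)$ with rational
coordinate ratios yields an essential surface with projectivised boundary curve
coordinate $\Psi(T_h\xi)$. In this formula $T_h$ denotes the map which rotates
each pair of coordinates by a right angle, and $\Psi$ forgets the orientations
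of the curves. If $\xi$ is proportional to $\partial u$, then this is also the
boundary curve coordinate of the spun--normal surface $u$.

\begin{thm}\label{main}
Let $\tri$ be any ideal triangulation of $M$, let $\xi \in \RR^{2h} - \{0\}$,
and let $C$ be a connected component of $\N \cap \partial^{-1}(\xi)$. Suppose
that no point of $C$ is compatible with a non--trivial closed normal surface.
\begin{enumerate}
\item For each obstruction class $w$, there are points $z_j$ of the deformation
variety with obstruction class $w$, and $R_j \to \infty$, such that
$R_j^{-1} \Log z_j$ converges to a point of $C$.
\item The point $\xi / \|\xi\|$ lies in the logarithmic limit set of an
irreducible $h$--dimensional subvariety of $\Ei(M)$.
\end{enumerate}
In particular, the boundary curves of any surface in $C$ are, projectively,
those of an essential surface, and they are strongly detected.
\end{thm}

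\begin{proof}
By Theorem \ref{nz}, the span of $\partial(\sigma \cap \N)$ has dimension at
most $h$ for each of the finitely many cells $\sigma$. So there is an integral
$h \times 2h$ matrix $B$ which is injective on each of these spans. Let
$\lambda^B$ denote the $h$ monomials in $m_1, l_1, \ldots, m_h, l_h$ whose
exponents are the rows of $B$, and consider
\begin{equation*}
  \Phi = (s, \lambda^B) : \widehat V \to G \times (\C^*)^h .
\end{equation*}
The target is a torus of dimension $n$ by Lemma \ref{torus}. Identify
$\cone(\widehat V)$ with $Y^n$ using Lemma \ref{Vhat}. The linear part of
$\Phi$ is then $\varphi = ((\varepsilon_e), B\partial)$.

Put $b = (0, B\xi)$. This is non--zero, since $\xi$ lies in one of the above
spans. The fibre of $\varphi$ over $b$ is
\begin{equation*}
  F = \{ u \in \N \mid B \partial u = B\xi \}.
\end{equation*}
By the choice of $B$, the map $\partial$ is constant on $F \cap \sigma$ for
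each cell $\sigma$. It therefore takes finitely many values on $F$, and is
constant on each component. Hence $C$ is a component of $F$, and it is bounded
by Lemma \ref{bounded}.

Choose $s \in G \cap \{\pm 1\}^n$ with $[s] = w$, and apply Lemma
\ref{lifting} with $\theta = (s, 1, \ldots, 1)$. The resulting points
$x_j \in \widehat V$ have $G$--coordinate $s$, and their shape coordinates
$z_j$ satisfy (1).

For (2), take $s = (1, \ldots, 1)$. The subvariety of $\widehat V$ on which $s$
has this value is cut out by $n-h$ equations, so each of its irreducible
components has dimension at least $h$. One of them, say $Z$, contains
infinitely many $x_j$. Since $x_j$ is isolated in its fibre of $\Phi$, the map
$\lambda^B : Z \to (\C^*)^h$ is generically finite. So $\dim Z = h$, and the
closure of the image of $Z$ in $\Ei(M)$ is irreducible of dimension $h$. At
$x_j$ we have
\begin{equation*}
  R_j^{-1} \Log (m_1, \ldots, l_h) = \partial (R_j^{-1} \Log z_j) \to \xi,
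\end{equation*}
which proves (2).
\end{proof}

The next statement is the case where $C$ is a point. It allows any number of
tetrahedra without quadrilaterals. Their limiting shapes satisfy a system of
non--linear equations, which does not have to be solved.

\begin{cor}
If $u \in \N$ has $\partial u \ne 0$, and is isolated among the admissible
solutions with the same boundary, then $u / \|u\|$ lies in the logarithmic
limit set of the deformation variety.
\end{cor}


\subsection{One cusp}

We now prove the theorem stated in the introduction.

\begin{cor}\label{one cusp}
Let $h = 1$, and let $K$ be a component of the projective admissible solution
space which contains no closed surface. Then the surfaces in $K$ have a common
boundary slope, and it is the slope of a side of the Newton polygon of the
$A$--polynomial.
\end{cor}

\begin{proof}
The cells and equations are rational, so $\partial$ vanishes nowhere on $K$. It
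therefore induces a continuous map $K \to S^1$. By Theorem \ref{nz}, the image
of each cell lies in a line. The map thus takes finitely many values, and is
constant. Let $\xi$ be its value.

The points of $\N \cap \partial^{-1}(\xi)$ lying over $K$ form a component
homeomorphic to $K$. This is compact, so Lemma \ref{bounded} and Theorem
\ref{main} show that $\xi$ lies in the logarithmic limit set of a curve in
$\Ei(M)$. By \cite{ti}, $\xi$ is then normal to a side of the Newton polygon
of that curve, and hence to a side of the Newton polygon of the
$A$--polynomial.
\end{proof}

Walsh \cite{wa} proves that if a cusped hyperbolic manifold has an ideal
triangulation in which no edge is homotopic into the boundary, then every
essential surface which is not a virtual fibre can be put into spun--normal
form. A strict boundary slope is the slope of such a surface. Corollary
\ref{one cusp} therefore gives:

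\begin{cor}\label{all}
Suppose that a one--cusped hyperbolic manifold has an ideal triangulation with
no edge homotopic into the boundary, and with no non--trivial closed normal
surface. Then every strict boundary slope is strongly detected.
\end{cor}


\subsection{Dehn filling}

One triangulation can also be used for the Dehn fillings of $M$. Let
$1 \le k < h$, and choose a slope $r_i$ on $T_i$ for each $i > k$. Write $M(r)$
for the filled manifold and $\partial'$ for the first $2k$ coordinates of
$\partial$, and put
\begin{equation*}
  \N(r) = \{ u \in \N \mid \nu_{r_i}(u) = 0 \text{ for all } i > k \}.
\end{equation*}
These are the admissible solutions whose boundary on each filled torus is
either empty or parallel to the filling slope.

\begin{thm}\label{filling}
Let $\xi \in \RR^{2k} - \{0\}$, and let $C$ be a bounded connected component of
$\N(r) \cap \partial'^{-1}(\xi)$. Suppose that
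$(\nu_{\m_i}(u), \nu_{\l_i}(u)) \ne (0,0)$ for all $u \in C$ and all $i > k$.
Then $\xi / \|\xi\| \in \Ei_\infty(M(r))$.
\end{thm}

\begin{proof}
For $u, v \in \N(r)$, the terms with $i > k$ in Theorem \ref{nz} vanish. So for
each cell $\sigma$, the span of $\partial'(\sigma \cap \N(r))$ is isotropic in
$\RR^{2k}$. Choose an integral $k \times 2k$ matrix $B$ which is injective on
all of these spans, and let $\lambda^B$ be the corresponding monomials in
$m_1, \ldots, l_k$. For $r_i = p_i\m_i + q_i\l_i$, put
$\lambda_i = m_i^{p_i} l_i^{q_i}$. The map
\begin{equation*}
  \Phi = (s, \lambda_{k+1}, \ldots, \lambda_h, \lambda^B)
\end{equation*}
takes $\widehat V$ to a torus of dimension $(n-h) + (h-k) + k = n$. As in the
proof of Theorem \ref{main}, $C$ is a component of the fibre of its linear part
over the non--zero point $(0, 0, B\xi)$.

Lemma \ref{lifting}, with $\theta = (1, \ldots, 1)$, gives representations
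$\rho_j : \pi_1(M) \to \SL$ for which each $\rho_j(r_i)$ has eigenvalue $1$.
Their rescaled logarithmic shapes converge to some $u \in C$. Fix $i > k$. By
the hypothesis on $u$, one of $|m_i|$ and $|l_i|$ differs from $1$ when $j$ is
large. The abelian group $\rho_j(\pi_1(T_i))$ is then diagonalisable, so
$\rho_j(r_i)$ is the identity. Hence $\rho_j$ factors through $\pi_1(M(r))$,
and $R_j^{-1} \Log(m_1, \ldots, l_k) \to \xi$.
\end{proof}


\subsection{Remark}

The hypothesis of Theorem \ref{main} is only claimed to be sufficient, and it
depends on the triangulation. The hypothesis of Corollary \ref{all} is
restrictive: a triangulation of a small manifold may well contain compressible
closed normal surfaces, such as a vertex link tubed along an edge.

When such a surface is compatible with a point of $C$, the map in the proof of
Lemma \ref{lifting} need not be proper. Solutions of the perturbed equations
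may then leave every compact set as $s$ tends to $(1, \ldots, 1)$. To answer
the question of \cite{ct} by this method, one would have to show that they
cannot all be lost along compressible surfaces. We have not been able to do
this.


\end{document}
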